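\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\fakesubsec}[1]{\medskip\noindent\textbf{#1.}}

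\title[Dominance for acyclic quivers]{Mutation-linearity and refinement of mutation fans:\\ the scope of dominance for acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading observed that deleting arrows from a quiver frequently coarsens its mutation fan and frequently makes the identity map mutation-linear, and he asked when this happens.
We answer both questions for all acyclic quivers, including the wild ones.
The two phenomena are equivalent.
They occur if and only if the Tits form of the larger quiver is nonnegative on every real Schur root of the smaller quiver.
Explicitly, arrows between different components of the smaller quiver are unrestricted, but at most one arrow may be deleted within a component, and then the component must be a Dynkin quiver and the arrow must join two minuscule vertices.
As a consequence, we list all quivers, acyclic or not, for which the phenomena occur no matter which arrows are deleted.
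\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
An exchange matrix $B=[b_{ij}]$ \newword{dominates} an exchange matrix $B'=[b'_{ij}]$ of the same size if each $b'_{ij}$ lies weakly between $0$ and $b_{ij}$.
In \cite{dominance}, Reading described four phenomena that accompany dominance in many examples and raised the problem of finding necessary and sufficient conditions for them.
The first two phenomena concern matrix mutation itself.
In this paper, we determine exactly when these two occur for acyclic quivers.

\subsection{Mutation-linear maps and mutation fans}
Write $[x]_+$ for $\max(x,0)$.
For an $n\times n$ exchange matrix $B$ and a sequence $\kk$ of indices, the \newword{mutation map} $\eta_\kk^B:\reals^n\to\reals^n$ records what happens to a coefficient row under the mutations $\kk$.
For a single index $k$, it negates the coordinate $a_k$ and replaces every other coordinate $a_j$ by
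\begin{equation}\label{eta eq}
a_j+[-b_{kj}]_+a_k+b_{kj}[a_k]_+.
\end{equation}
A finite formal sum $\sum_ic_i\mathbf v_i$ is a \newword{$B$-coherent linear relation} if, for every $\kk$, both $\sum_ic_i\eta_\kk^B(\mathbf v_i)$ and $\sum_ic_i[\eta_\kk^B(\mathbf v_i)]_+$ vanish.
These relations govern universal geometric coefficients for cluster algebras \cite{universal}.
The symbol $\reals^B$ denotes $\reals^n$ together with the $B$-coherent relations, and the identity map $\reals^B\to\reals^{B'}$ is \newword{mutation-linear} if every $B$-coherent relation is $B'$-coherent.
Call two vectors equivalent if their images under each $\eta^B_\kk$ have the same sign vector.
The closures of the equivalence classes are the \newword{$B$-cones}, and these, with their faces, form the \newword{mutation fan} $\F_B$.

Phenomenon~1 of \cite{dominance} is that the identity map $\reals^B\to\reals^{B'}$ is mutation-linear, and Phenomenon~2 is that $\F_B$ refines $\F_{B'}$.
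The first implies the second \cite[Proposition~3.1]{dominance}.
Reading expected the converse, and proved it when $\reals^B$ has a cone basis.

Suppose $B$ and $B'$ are skew-symmetric, and let $Q$ and $Q'$ be the quivers with $[b_{ij}]_+$ and $[b'_{ij}]_+$ arrows $i\to j$.
Dominance means that $Q'$ is obtained from $Q$ by deleting arrows.
We call the arrows of $Q$ that are not in $Q'$ the \newword{new arrows}.
The \newword{Tits form} of $Q$ is $q(x)=\sum_ix_i^2-\sum_{i<j}|b_{ij}|x_ix_j$.
The \newword{real Schur roots} of an acyclic quiver are the dimension vectors of its indecomposable rigid representations, or equivalently the denominator vectors of its non-initial cluster variables \cite{CK}.
A vertex of a Dynkin quiver is \newword{minuscule} if its coefficient in the highest root is~$1$.
The minuscule vertices are all vertices in type $A$, the three leaves in type $D$, the two leaves farthest from the branch vertex in $E_6$, and the leaf farthest from the branch vertex in $E_7$.

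\begin{theorem}\label{main}
Suppose $B$ and $B'$ are skew-symmetric, $B$ is acyclic, and $B$ dominates $B'$.
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item\label{c lin} The identity map $\reals^B\to\reals^{B'}$ is mutation-linear.
\item\label{c ref} The mutation fan $\F_B$ refines the mutation fan $\F_{B'}$.
\item\label{c root} The Tits form of $Q$ is nonnegative on every real Schur root of $Q'$.
\item\label{c list} Whenever a connected component of $Q'$ contains both endpoints of a new arrow, that component is a Dynkin quiver, the two endpoints are minuscule, and no other new arrow has both endpoints in that component.
\end{enumerate}
\end{theorem}

In particular, Phenomena 1 and 2 are equivalent for acyclic quivers, with no hypothesis about bases, and they do not depend on the orientation of $Q$.
Nothing is lost by assuming dominance, because dominance follows from \eqref{c ref} by Proposition~\ref{dom nec}.

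\begin{example}
Let $Q'$ be of type $E_6$.
Adding an arrow between the two minuscule vertices, without creating an oriented cycle, gives a wild quiver $Q$ for which both phenomena occur.
Adding an arrow anywhere else destroys both.
If $Q'$ is connected and not Dynkin, then both phenomena fail for every acyclic $Q\neq Q'$.
\end{example}

The theorem leads to a classification with no acyclicity hypothesis.

\begin{cor}\label{all cor}
Let $B$ be any skew-symmetric exchange matrix.
Phenomenon~1 (equivalently, Phenomenon~2) occurs for every skew-symmetric $B'$ dominated by $B$ if and only if $Q$ is acyclic and the underlying graph of each component of $Q$ is one of the following.
\begin{enumerate}[\rm(a)]
\item A tree.
\item A cycle.
\item A path with one edge doubled.
\item A triangle with a path attached, by one end, at one vertex.
\item A cycle of length $4$ or $5$ with one pendant edge.
\end{enumerate}
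\end{cor}

\subsection{The two directions of the proof}
In wild type, we know of no usable description of $\F_B$ or of the $B$-coherent relations.
We work instead with the functions that annihilate the $B$-coherent relations, namely the tropical $F$-polynomials of rigid representations.
An indecomposable rigid representation $M$ of $Q'$ is also a representation of $Q$, and we show that the sign of $q(M)$ controls what happens.
If $q(M)=1$, then $M$ remains rigid.
If $q(M)=0$, then $M$ is not rigid, but we write its tropical $F$-polynomial as a pointwise limit of explicit combinations of rigid ones (Proposition~\ref{identity}).
If $q(M)<0$ for some $M$, then we find a full-dimensional cone of $\F_B$ that crosses a wall of $\F_{B'}$ (Theorem~\ref{gap thm}).
The difficulty in this last case is that $Q$ has infinitely many walls, and one must show that they do not accumulate onto the walls of $Q'$.

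\subsection{Related work}
The two phenomena were established in \cite{dominance} for $B$ acyclic of finite type and for erasing all edges between two complementary sets of indices, and they were characterized there for $2\times2$ matrices.
Rational versions were proved for resections of surfaces in \cite{dominance} and of orbifolds in \cite{Viel}.
Theorem~\ref{main} contains the acyclic skew-symmetric cases of these results.
Reading and Stella have determined the mutation fan in acyclic affine type \cite{affscat} and a basis for $\reals^B$ in affine type \cite{neighboring}.
We do not use these descriptions.

Several of our tools are borrowed.
Tropical $F$-polynomials of representations were studied by Fei \cite{Fei}.
Localization (Section~\ref{loc sec}) is a version for two quivers at once of the reduction of wall-and-chamber structures at a rigid module \cite{Asai,BST}.
Accumulation points of real Schur roots were studied by Paquette \cite{Paquette}, who showed in particular that isotropic Schur roots are accumulation points.
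The argument in Section~\ref{three sec} is modeled on the way exceptional bundles on the projective plane exclude nearby stable bundles in the work of Dr\'ezet and Le Potier \cite{DLP}.

We treat only skew-symmetric matrices.
Condition \eqref{c root} makes sense for acyclic skew-symmetrizable matrices, and we expect it to be the correct condition there too, but we do not prove this.

\fakesubsec{Plan for the rest of the paper}
Section~\ref{rep sec} translates the two phenomena into representation theory and proves that \eqref{c root} and \eqref{c list} are equivalent.
Section~\ref{lin sec} proves that \eqref{c root} implies \eqref{c lin}, and Section~\ref{gap sec} proves that \eqref{c ref} implies \eqref{c root}.
Section~\ref{all sec} proves Corollary~\ref{all cor}.

\section{Mutation-linear algebra and quiver representations}\label{rep sec}

\subsection{Tropical $F$-polynomials}
For an exchange matrix $B$, let $\V_B$ be the real span of the coordinates of the maps $\eta_\kk^B$ and $[\eta_\kk^B]_+$, over all $\kk$.
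Thus $\sum_ic_i\mathbf v_i$ is $B$-coherent if and only if $\sum_ic_if(\mathbf v_i)=0$ for all $f\in\V_B$.

\begin{lemma}\label{V lem}
\begin{enumerate}[\rm(1)]
\item\label{V1} Suppose that, on each finite subset of $\reals^n$, each member of a spanning set of $\V_{B'}$ agrees with some member of $\V_B$.
Then the identity map $\reals^B\to\reals^{B'}$ is mutation-linear.
\item\label{V2} Every $f\in\V_B$ is additive on each $B$-cone.
\item\label{V3} An open convex set on which every $f\in\V_B$ is linear lies in a $B$-cone.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \eqref{V1} is immediate.
Part \eqref{V2} holds because every linear relation among vectors in one $B$-cone is $B$-coherent \cite[Proposition~5.9]{universal}.
In \eqref{V3}, each coordinate of each $\eta^B_\kk$ has weakly constant sign on the set, because the coordinate and its positive part are both linear there.
By \cite[Proposition~5.30]{universal}, this is the condition for a set to lie in a $B$-cone.
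\end{proof}

The \newword{tropicalization} of a polynomial $F\in\mathbb Z[y_1,\ldots,y_n]$ is the function $a\mapsto\max_d\,a\cdot d$, where $d$ runs over the exponent vectors of $F$.
Since Newton polytopes add under products, the tropicalization can be computed by evaluating any subtraction-free expression for $F$ in the semifield $(\reals,\max,+)$.

\begin{proposition}\label{trop prop}
The space $\V_B$ is spanned by the linear functions and the tropicalizations of the $F$-polynomials associated to $-B$.
\end{proposition}
\begin{proof}
Formula \eqref{eta eq} is mutation of $Y$-seeds for $-B$ in $(\reals,\max,+)$.
Let $t$ be the seed reached from $-B$ by $\kk$, with exchange matrix $[b^t_{ij}]$, $\mathbf c$-vectors $c_{j;t}$, and tropicalized $F$-polynomials $f_{j;t}$.
The separation formula \cite[Proposition~3.13]{ca4} gives
\[\eta_\kk^B(a)_j=a\cdot c_{j;t}+\sum_ib_{ij}^tf_{i;t}(a).\]
If $t'$ is obtained from $t$ by mutating at $j$, then the recursion for $F$-polynomials \cite[Proposition~5.1]{ca4} gives
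\[f_{j;t}(a)+f_{j;t'}(a)=a\cdot[-c_{j;t}]_++\sum_i[-b_{ij}^t]_+f_{i;t}(a)+[\eta_\kk^B(a)_j]_+.\]
These equations place $\V_B$ inside the stated span.
The second equation, with induction on the length of $\kk$, gives the opposite inclusion.
\end{proof}

\subsection{Exceptional modules}
Let $Q$ be an acyclic quiver on $\{1,\ldots,n\}$.
A \newword{$Q$-module} is a finite-dimensional complex representation of $Q$.
We write $P_v$ and $I_v$ for the indecomposable projective and injective modules at a vertex $v$, and $\tau$ for the Auslander--Reiten translation.
We let a module stand for its dimension vector inside linear and bilinear forms.
The \newword{Euler form} is $\br{x,y}=\sum_vx_vy_v-\sum_{u\to w}x_uy_w$, so that $q(x)=\br{x,x}$ and
\[\br{X,Y}=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).\]
A module $X$ is \newword{rigid} if $\Ext^1(X,X)=0$, \newword{exceptional} if it is rigid and indecomposable, a \newword{brick} if $\End(X)=\CC$, and \newword{sincere} if it is nonzero at every vertex.

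We use the following standard facts freely (see \cite{CB}).
The exceptional modules are the bricks with $q>0$, they have $q=1$, and they are determined by their dimension vectors.
The space $\Ext^1(X,Y)$ is dual to $\Hom(Y,\tau X)$.
If $\Ext^1(X,Y)=0$, then $\Ext^1(U,V)=0$ for every submodule $U$ of $X$ and every quotient $V$ of $Y$.
The last fact and the long exact sequences imply that if $X$ is rigid and $\Hom(U,X/U)=0$, then $U$ and $X/U$ are rigid.

We regard $\theta\in\reals^n$ as a linear form on dimension vectors.
For a module $X$, define
\[f_X(\theta)=\max\{\theta(U):U\text{ is a submodule of }X\}.\]
Then $f_{X\oplus Y}=f_X+f_Y$.
Call a submodule attaining the maximum a \newword{maximizer}.
Since $\theta(U)+\theta(U')=\theta(U\cap U')+\theta(U+U')$, there is a unique smallest maximizer and a unique largest maximizer.

\begin{proposition}\label{V prop}
If $B$ is skew-symmetric with acyclic quiver $Q$, then $\V_B$ is spanned by the linear functions and the functions $f_E$ for exceptional $Q$-modules $E$.
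\end{proposition}
\begin{proof}
The $F$-polynomials of the non-initial cluster variables for $-B$ are the polynomials $\sum_d\chi(\operatorname{Gr}_d(E))y^d$, where $E$ is exceptional and $\operatorname{Gr}_d(E)$ is the variety of submodules of dimension vector $d$ \cite{CK,DWZ}.
For generic $\theta$, the maximizer is unique, so its dimension vector has coefficient $1$.
Thus the tropicalization is $f_E$, and we apply Proposition~\ref{trop prop}.
\end{proof}

\subsection{Real walls}
Following King \cite{King}, a module $X$ is \newword{$\theta$-semistable} if $\theta(X)=0$ and $\theta(U)\le0$ for all submodules $U$.
It is \newword{$\theta$-stable} if also $X\neq0$ and $\theta(U)<0$ for all proper nonzero $U$.
Stable modules are bricks.
The \newword{real wall} of an exceptional module $E$ is the set of $\theta$ such that $E$ is $\theta$-stable.
It is open in the hyperplane $\theta(E)=0$.
Write $\{x,y\}=\br{x,y}-\br{y,x}$.
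The next lemma is a special case of a theorem of Schofield \cite{SchGen}, and shows that real walls are nonempty.

\begin{lemma}\label{can lem}
An exceptional module $E$ is stable for $\theta=\{E,\,\cdot\,\}$.
\end{lemma}
\begin{proof}
If $U$ is a proper nonzero submodule, then $\Ext^1(U,E)=0$, $\Hom(U,E)\neq0$, and $\Hom(E,U)=0$.
Thus $\br{E,U}\le0<\br{U,E}$.
\end{proof}

\begin{lemma}\label{bend lem}
If $E$ is exceptional, then $f_E$ is linear on every open convex set that meets no real wall.
\end{lemma}
\begin{proof}
The function $f_E$ is the support function of a polytope.
If it is not linear on the set, then the set contains a point $\theta$ whose maximum is attained exactly on an edge of the polytope.
Let $U_-\subsetneq U_+$ be the smallest and largest maximizers.
Nonzero quotients of $U_-$ have $\theta>0$ and submodules of $E/U_-$ have $\theta\le0$, so $\Hom(U_-,E/U_-)=0$ and $E/U_-$ is rigid.
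Similarly, $\Hom(U_+/U_-,E/U_+)=0$, so $U_+/U_-$ is rigid and $q(U_+/U_-)>0$.
Let $U$ be minimal among the maximizers other than $U_-$.
Then $U/U_-$ is $\theta$-stable, and its dimension vector is parallel to that of $U_+/U_-$.
Thus $U/U_-$ is a brick with $q>0$, and $\theta$ lies on its real wall.
\end{proof}

\subsection{Pairs of quivers}
A \newword{pair} $(Q,Q')$ is an acyclic quiver $Q$ with a subquiver $Q'$ on the same vertices.
The symbols $q$ and $\br{\,\cdot\,,\,\cdot\,}$ will refer to $Q$ unless we say otherwise.
We regard $Q'$-modules as $Q$-modules on which the new arrows act by zero.
This does not change submodules or homomorphisms.
If $\beta$ is a real Schur root of $Q'$, then
\begin{equation}\label{q eq}
q(\beta)=1-\sum_{i\to j\text{ new}}\beta_i\beta_j.
\end{equation}
Call the pair \newword{mild} if it satisfies condition \eqref{c root} of Theorem~\ref{main}.

\begin{lemma}\label{list lem}
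A pair is mild if and only if it satisfies condition \eqref{c list} of Theorem~\ref{main}.
\end{lemma}
\begin{proof}
Each real Schur root of $Q'$ is supported on one component.
In a Dynkin component, all positive roots are real Schur roots, and the highest root is sincere and is the largest in every coordinate.
In a non-Dynkin component, there are preprojective real Schur roots whose coordinates are all arbitrarily large (see \cite{DR} for the Euclidean case and \cite{dlPT} for the wild case).
Now apply \eqref{q eq}.
\end{proof}

\begin{definition}[\emph{Gap}]
A pair $(Q,Q')$ has a \newword{gap} if some point on a real wall of $Q'$ has a neighborhood that meets no real wall of $Q$.
\end{definition}

\begin{proposition}\label{gap prop}
If $(Q,Q')$ has a gap, then $\F_B$ does not refine $\F_{B'}$.
\end{proposition}
\begin{proof}
Let $\theta$ be such a point, on the real wall of the exceptional $Q'$-module $M$.
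By Lemma~\ref{V lem}\eqref{V3}, Proposition~\ref{V prop}, and Lemma~\ref{bend lem}, a small ball about $\theta$ lies in a $B$-cone.
Since $M$ is $\theta$-stable, $f_M(\theta')=[\theta'(M)]_+$ for all $\theta'$ near $\theta$.
Thus $f_M$ is not additive on the ball, and Lemma~\ref{V lem}\eqref{V2} shows that the ball lies in no $B'$-cone.
\end{proof}

\section{Mutation-linear maps}\label{lin sec}
In this section, we prove the following theorem.

\begin{theorem}\label{lin thm}
If $(Q,Q')$ is mild, then the identity map $\reals^B\to\reals^{B'}$ is mutation-linear.
\end{theorem}

Let $M$ be an exceptional $Q'$-module.
By Lemma~\ref{V lem}\eqref{V1} and Proposition~\ref{V prop}, it is enough to show that $f_M$ agrees with a member of $\V_B$ on any given finite set.
If $q(M)=1$, then $M$ is an exceptional $Q$-module and $f_M\in\V_B$.
For the rest of the section, assume $q(M)=0$.
By \eqref{q eq}, exactly one new arrow $\alpha:i\to j$ has both endpoints in the support of $M$, and $M_i$ and $M_j$ are one-dimensional.

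\subsection{Rigid chains}
For $v\in\{i,j\}$, let $K_v$ be the largest submodule of $M$ that vanishes at $v$.
This is the kernel of a nonzero map from $M$ to the injective $Q'$-module $I_v$.
Since $Q$ is acyclic, there is no path from $j$ to $i$, so $K_i$ contains $M_j$.

\begin{lemma}\label{K lem}
The $Q'$-module $M\oplus K_i\oplus K_j$ is rigid.
\end{lemma}
\begin{proof}
We work over $Q'$.
The space $\Hom(M,M/K_v)$ embeds in the one-dimensional space $\Hom(M,I_v)$, so $\Hom(M,M)$ maps onto it.
Therefore $\Ext^1(M,K_v)$ embeds in $\Ext^1(M,M)=0$.
The remaining groups vanish because $K_i$ and $K_j$ are submodules of $M$.
\end{proof}

For $k\ge1$, define a $Q$-module $C_k$ as follows.
As a $Q'$-module, it is a direct sum of \newword{pieces} numbered $0,\ldots,k$, where piece $0$ is $K_i$ and the others are copies of $M$.
Fix nonzero vectors $u\in M_i$ and $v\in M_j$, and write $u_t$ and $v_t$ for their copies in piece $t$.
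The arrow $\alpha$ acts by $u_t\mapsto v_{t-1}$, and the other new arrows act by zero.
Let $D_k$ be the submodule of $C_{k+1}$ obtained by replacing piece $k+1$ with its submodule $K_j$.

\begin{proposition}\label{rigid prop}
The $Q$-modules $K_j$, $C_k$, and $D_k$ are rigid.
\end{proposition}
\begin{proof}
Let $X$ be one of these modules.
The space $\Ext^1_Q(X,X)$ is the cokernel of the standard map from $\bigoplus_x\End(X_x)$ to $\bigoplus_{x\to y}\Hom(X_x,X_y)$.
By Lemma~\ref{K lem}, $X$ is rigid over $Q'$, and the new arrows other than $\alpha$ contribute zero to the target.
So it is enough to show that the map
\[\partial:\End_{Q'}(X)\to\Hom(X_i,X_j),\qquad \phi\mapsto\phi_j\alpha-\alpha\phi_i\]
is onto.
For $X=K_j$, its target is zero.

In the other cases, $X_j$ has basis $v_0,\ldots,v_k$ and $X_i$ has basis $u_1,\ldots,u_\ell$, with $\ell\in\{k,k+1\}$.
Let $[s,t]$ be the matrix unit $u_t\mapsto v_s$, and interpret $[s,t]$ as $0$ when $t=0$ or $t=\ell+1$.
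For $1\le s\le k$ and $0\le t\le\ell$, the endomorphism that includes piece $t$ into piece $s$ and kills the other pieces is sent by $\partial$ to $[s,t+1]-[s-1,t]$.
The projection onto piece $0$ is sent to $[0,1]$.
Thus, modulo the image of $\partial$,
\[[0,1]\equiv0\qquad\text{and}\qquad[s,t]\equiv[s-1,t-1]\quad\text{for }1\le s\le k,\ 1\le t\le\ell+1.\]
If $t\le s+1$, then lowering both indices takes $[s,t]$ to $[0,1]$ or to $[s-t,0]=0$.
If $t\ge s+2$, then raising both indices takes $[s,t]$ to $[s+\ell+1-t,\ell+1]=0$.
The raising is allowed because $s+\ell+1-t\le k$.
\end{proof}

\subsection{A limit formula}
By Propositions~\ref{V prop} and~\ref{rigid prop}, the right side of the following equation belongs to $\V_B$.
The next proposition therefore completes the proof of Theorem~\ref{lin thm}.

\begin{proposition}\label{identity}
For each $\theta\in\reals^n$ and all sufficiently large $k$,
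\[f_M(\theta)=f_{C_{k+1}}(\theta)+f_{K_j}(\theta)-f_{D_k}(\theta).\]
\end{proposition}
\begin{proof}
We omit $\theta$ from the notation.
For $x,y\in\{0,1\}$, let $g_{xy}$ be the maximum of $\theta(U)$ over submodules $U\subseteq M$ with $\dim U_i=x$ and $\dim U_j=y$.
These are finite, except that $g_{10}=-\infty$ if no such $U$ exists.
Taking the intersection and the sum of submodules attaining $g_{10}$ and $g_{01}$, we find
\begin{equation}\label{supermod}
g_{10}-g_{00}\le g_{11}-g_{01}.
\end{equation}
Put $G_0=\max(g_{00},g_{01})$ and $G_1=\max(g_{10},g_{11})$.
Then $f_M=\max(G_0,G_1)$ and $f_{K_j}=\max(g_{00},g_{10})$.

For $\lambda\in\CC^*$, the linear map multiplying piece $t$ by $\lambda^t$ commutes with each arrow up to a scalar.
It therefore permutes the submodules of $C_k$ or of $D_k$, and it fixes the smallest maximizer.
So to compute $f_{C_k}$ and $f_{D_k}$, we need only consider \newword{graded} submodules.
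These are the direct sums of submodules of the pieces that contain $v_{t-1}$ whenever they contain $u_t$.

Let $h_k=f_{C_k}$, and define $d_k\ge0$ so that $h_k-d_k$ is the maximum of $\theta$ over the graded submodules of $C_k$ containing $v_k$.
Separating off piece $k+1$ gives
\begin{align*}
h_{k+1}&=h_k+\max(G_0,\,G_1-d_k),\\
h_{k+1}-d_{k+1}&=h_k+\max(g_{01},\,g_{11}-d_k),\\
f_{D_k}&=h_k+\max(g_{00},\,g_{10}-d_k).
\end{align*}
Put $\psi=[G_1-G_0]_+$ and $\varphi=[g_{10}-g_{00}]_+$.
The first and third equations give
\[f_M-(h_{k+1}-h_k)=\min(\psi,d_k)\quad\text{and}\quad f_{K_j}-(f_{D_k}-h_k)=\min(\varphi,d_k).\]
We must show that these two minima agree for large $k$.

By \eqref{supermod}, $G_1-G_0\ge g_{10}-g_{00}$, so $\psi\ge\varphi$.
If $\psi=\varphi$, we are done.
Suppose $\psi>\varphi$.
Since $G_1=g_{10}$ would imply $\psi\le\varphi$, we have $G_1=g_{11}=G_0+\psi$.
The first two equations now give
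\[d_{k+1}=\max(G_0,\,g_{11}-d_k)-\max(g_{01},\,g_{11}-d_k)\le[d_k-\psi]_+.\]
As $\psi>0$, we conclude that $d_k=0$ for large $k$, and then both minima are $0$.
\end{proof}

\section{Gaps in the mutation fan}\label{gap sec}
In this section, we prove the following theorem.

\begin{theorem}\label{gap thm}
Every pair that is not mild has a gap.
\end{theorem}

Theorem~\ref{main} follows.
Indeed, \eqref{c root} implies \eqref{c lin} by Theorem~\ref{lin thm}, and \eqref{c lin} implies \eqref{c ref} by \cite[Proposition~3.1]{dominance}.
Theorem~\ref{gap thm} and Proposition~\ref{gap prop} show that \eqref{c ref} implies \eqref{c root}, and Lemma~\ref{list lem} shows that \eqref{c root} is equivalent to \eqref{c list}.

We prove Theorem~\ref{gap thm} by induction on $n$.
We first describe how to pass to smaller pairs, and then treat the pairs that this process cannot reduce.

\subsection{Localization}\label{loc sec}
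Let $N\neq0$ be a rigid $Q$-module with $r$ non-isomorphic indecomposable summands.
Its \newword{weight} is the linear form $p=\br{N,\,\cdot\,}$.
Let $N^\perp$ be the category of modules $X$ with $\Hom(N,X)=\Ext^1(N,X)=0$.
This is an exact abelian subcategory closed under extensions, and it is equivalent to the category of modules over an acyclic quiver with $n-r$ vertices \cite{GL,SchSemi}.
In particular, its simple objects are exceptional and have linearly independent dimension vectors.
The same is true of the dually defined category ${}^\perp N$.

For a nonzero quotient $I$ of $N$, we have $\Ext^1(N,I)=0$.
For a nonzero submodule $J$ of $\tau N$, we have $\Hom(N,J)=0$ and $\Ext^1(N,J)\neq0$.
Thus
\begin{equation}\label{p eq}
p(I)>0\qquad\text{and}\qquad p(J)<0.
\end{equation}
The strict inequalities \eqref{p eq} involve finitely many dimension vectors, so they hold for all $\theta$ near $p$.
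By considering images of maps $N\to X$ and $X\to\tau N$, we see that every module $X$ that is semistable for some $\theta$ near $p$ lies in $N^\perp$.
Conversely, modules in $N^\perp$ are $p$-semistable.
Thus $N^\perp$ is the category of $p$-semistable modules, and its simple objects are the $p$-stable modules.

Now let $(Q,Q')$ be a pair.
Suppose $p\neq0$ is the weight of a rigid $Q$-module $N$ and also the weight, over $Q'$, of a rigid $Q'$-module $N'$.
Suppose further that there are $n-1$ non-isomorphic $p$-stable $Q'$-modules $S_1,\ldots,S_{n-1}$, as is automatic when $N'$ is exceptional.
The $S_a$ are also $p$-stable as $Q$-modules, so they are all of the simple objects of both $N^\perp$ and $(N')^\perp$.
Let $Q_p$ and $Q'_p$ be the quivers of these two categories.
They have $\dim\Ext^1_Q(S_a,S_c)$ and $\dim\Ext^1_{Q'}(S_a,S_c)$ arrows $a\to c$ respectively.
Comparing Euler forms, the first number exceeds the second by the sum of $\dim(S_a)_i\dim(S_c)_j$ over the new arrows $i\to j$.
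Thus $(Q_p,Q'_p)$ is a pair with $n-1$ vertices, which we call a \newword{localization} of $(Q,Q')$.
The Tits form of $Q_p$ is the restriction of $q$ to the span of the $S_a$.

\begin{proposition}\label{loc prop}
If a localization of $(Q,Q')$ has a gap, then so does $(Q,Q')$.
\end{proposition}
\begin{proof}
Let the gap occur at $\bar\theta\in\reals^{n-1}$, on the real wall of an exceptional object $M$ of $(N')^\perp$.
Choose $\theta\in\reals^n$ with $\theta(S_a)=\bar\theta_a$ for all $a$.
Each submodule of $M$ either has $p<0$ or lies in $(N')^\perp$, so $M$ is $(p+\ep\theta)$-stable for small $\ep>0$.
Fix such an $\ep$, small enough that \eqref{p eq} holds near $p+\ep\theta$.
Suppose that $\theta'$ is near $p+\ep\theta$ and that an exceptional $Q$-module $E$ is $\theta'$-stable.
Then $E$ is an exceptional object of $N^\perp$, and as such it is stable for the vector $(\theta'(S_a))_a$, which is near $\ep\bar\theta$.
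This contradicts the choice of $\bar\theta$.
\end{proof}

We use three kinds of localization.

\fakesubsec{Deleting a vertex}
The form $p=\e_v$ is the weight of $P_v$ in both quivers.
The localization deletes $v$.

\fakesubsec{Collapsing a cover}
A \newword{cover} is a set $\{u,w\}$ such that $Q$ has an arrow $u\to w$ but no longer path from $u$ to $w$.
The covers are the edges of the Hasse diagram of $Q$, which is connected when $Q$ is.
Call a cover \newword{collapsible} if no new arrow joins $u$ and $w$.
In that case, if there are $r$ arrows $u\to w$, then $\Hom(P_w,P_u)$ has dimension $r$ in both quivers.
The universal maps $P_w\to P_u^r$ and $P_w^r\to P_u$ are injective.
Their cokernels are rigid, because every map with the same source and target is obtained by composing the universal map with an endomorphism.
The weights are $r\e_u-\e_w$ and $\e_u-r\e_w$.

The stable modules for either weight are the simple modules at the other $n-2$ vertices and one module supported on $\{u,w\}$, of dimension $(s_u,s_w)=(1,r)$ or $(r,1)$ respectively.
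So the localization merges $u$ and $w$, discards the arrows between them, and repeats every other arrow at $u$ or $w$ a total of $s_u$ or $s_w$ times.
New arrows remain new.

\fakesubsec{Localizing on a wall}
The third kind is provided by the following lemma.

\begin{lemma}\label{socle lem}
Suppose there is exactly one new arrow $\alpha:i\to j$, and $M$ is a sincere exceptional $Q'$-module with $\dim M_i\cdot\dim M_j<n-1$.
Then there is a localization such that $M\in(N')^\perp$.
\end{lemma}
\begin{proof}
We work over $Q'$ until the last paragraph.
Let $d=\dim M_j$ and let $P_j\to M^d$ be the universal map, with kernel $K$.
The restriction $\Hom(P_j,M)\to\Hom(K,M)$ is zero by construction, and it is onto because $P_j/K\subseteq M^d$ has $\Ext^1(P_j/K,M)=0$.
Since $K$ is projective and $M$ is sincere, $K=0$.
Thus there is an exact sequence $0\to P_j\to M^d\to C\to0$, and applying $\Hom(\,\cdot\,,M)$ shows that $C\in{}^\perp M$.

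Let $N_1,\ldots,N_{n-1}$ be the simple objects of ${}^\perp M$.
The exact sequence gives $\Ext^1(N_a,P_j)\cong\Hom(N_a,C)$.
Writing $e_a$ for the dimension of this space, the socle of $C$ in ${}^\perp M$ is $\bigoplus_aN_a^{e_a}$.
Therefore
\[\sum_ae_a\dim(N_a)_i\le\dim C_i\le\dim M_i\cdot\dim M_j<n-1.\]
Choose $N'=N_a$ with $e_a\dim(N_a)_i=0$.

Let $N=\CC Q\otimes_{\CC Q'}N'$.
Since $\CC Q$ is projective over $\CC Q'$ on both sides, we have $\Ext^*_Q(N,X)=\Ext^*_{Q'}(N',X)$ for every $Q$-module $X$.
In particular, $N$ and $N'$ have the same weight.
No path uses $\alpha$ twice, so the restriction of $N$ to $Q'$ is the direct sum of $N'$ and $\dim N'_i$ copies of the projective $Q'$-module $P_j$.
By the choice of $N'$, the module $N$ is rigid.
\end{proof}

\subsection{Two or three vertices}\label{three sec}
Let $\Lambda$ be the set of limits of the normalized vectors $\beta_k/|\beta_k|$, where the $\beta_k$ are real Schur roots of $Q$ with $|\beta_k|\to\infty$.
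This is a compact set of nonnegative vectors on which $q$ vanishes.
If $\theta$ is in the closure of the union of the real walls of $Q$, then $\theta$ vanishes on a real Schur root or on a point of $\Lambda$.

\begin{lemma}\label{arc lem}
Suppose $Q$ is connected, $n=3$, and $q$ takes a negative value.
Then $q$ has signature $(2,1)$, and $\Lambda$ contains no arc of the projective conic $q=0$.
\end{lemma}
\begin{proof}
The matrix of $2q$ is $2I-A$, where $A\neq0$ is symmetric and nonnegative with zero diagonal.
Since $A$ has trace $0$ and nonnegative determinant, it has exactly one positive eigenvalue.
This gives the signature.

The radical of the skew-symmetric form $\{\,\cdot\,,\,\cdot\,\}$ is a line $\reals\kappa$.
It contains no strictly positive vector $x$, because $\{\e_v,x\}<0$ when $v$ is a source.

We claim that if $E$ and $F$ are non-isomorphic sincere exceptional modules, then $\Hom(E,F)=0$ or $\Hom(F,E)=0$.
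Otherwise, let $I$ and $J$ be the images of nonzero maps $E\to F$ and $F\to E$.
By Lemma~\ref{can lem},
\[\{E,I\}\ge0\ge\{F,I\}\qquad\text{and}\qquad\{F,J\}\ge0\ge\{E,J\},\]
and in each chain at least one inequality is strict.
By symmetry, assume $\{E,F\}\ge0$.
If $\{E,F\}>0$, then we can write $J=aE+bF+c\kappa$ at the level of dimension vectors.
The second chain says that $a,b\le0$ and not both are zero, so $c\kappa$ is strictly positive, which is impossible.
If $\{E,F\}=0$, then $F=aE+c\kappa$, and $a>0$ for the same reason.
Then $\{F,I\}=a\{E,I\}$, contradicting the first chain.
This proves the claim.

Suppose $\Lambda$ contains an open arc of the conic.
Write $(x,y)=\br{x,y}+\br{y,x}$.
A line meets the conic in at most two points, so the arc contains a strictly positive $\rho$ with $(\rho,\kappa)\neq0$.
Let $E_k$ be exceptional modules whose dimension vectors $\beta_k$ tend to infinity in the direction $\rho$.
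Since $|(\beta_k,\kappa)|\to\infty$, the equation
\[q(\beta_k+t\kappa)=1+t(\beta_k,\kappa)+t^2q(\kappa)=0\]
has, for large $k$, a real root $t_k$ with $t_k\to0$ and $t_k(\beta_k,\kappa)\to-1$.
The vectors $\gamma_k=\beta_k+t_k\kappa$ lie on the conic and tend to $\rho$ in direction, and
\[\br{\beta_k,\gamma_k}=\br{\gamma_k,\beta_k}=1+\tfrac12t_k(\beta_k,\kappa)\to\tfrac12.\]
Fix a large $k$, so that $\gamma_k$ lies in the arc.
Then the direction of $\gamma_k$ is a limit of directions of arbitrarily large exceptional modules.
Among these is a sincere $F\not\cong E_k$ with $\br{E_k,F}>0$ and $\br{F,E_k}>0$.
This contradicts the claim.
\end{proof}

\begin{proposition}\label{three prop}
If $n\le3$ and $Q'$ has a sincere real Schur root $\beta$ with $q(\beta)<0$, then $(Q,Q')$ has a gap.
\end{proposition}
\begin{proof}
Let $W$ be the real wall of $Q'$ associated to $\beta$, and suppose there is no gap.
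Then each $\theta\in W$ vanishes on a real Schur root of $Q$ or on a point of $\Lambda$.
If $n=2$, this is impossible, because $\theta$ vanishes only on multiples of $\beta$.

If $n=3$, then the kernels of the points of $W$ form a nonempty open subset of the pencil of projective lines through $\beta$.
Only countably many of these lines contain a real Schur root of $Q$, and $\Lambda$ is compact, so every one of these lines meets $\Lambda$.
Since $q$ has signature $(2,1)$ and $q(\beta)<0$, projection from $\beta$ is a two-sheeted covering of the pencil by the conic.
A small interval of our lines is therefore the union of two closed sets, namely the images of the parts of $\Lambda$ in the two sheets.
One of them contains an interval, so $\Lambda$ contains an arc, contradicting Lemma~\ref{arc lem}.
\end{proof}

\subsection{Two families with four vertices}
Two families of pairs will survive the induction.
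For these we exhibit a gap directly, using the following criterion.

\begin{lemma}\label{test lem}
Let $\theta_\ep$ tend to $\theta_0$ as $\ep\to0^+$, and let $\X$ and $\Y$ be finite sets of $Q$-modules.
Suppose that, for all small $\ep>0$, the point $\theta_\ep$ lies on a real wall of $Q'$, is positive on the nonzero quotients of each $X\in\X$, and is negative on the nonzero submodules of each $Y\in\Y$.
If $q<0$ on the nonzero vectors of the cone
\[\Gamma=\{\gamma\ge0:\ \theta_0(\gamma)=0,\ \br{X,\gamma}\le0\text{ for }X\in\X,\ \br{\gamma,Y}\le0\text{ for }Y\in\Y\},\]
then $(Q,Q')$ has a gap.
\end{lemma}
\begin{proof}
By compactness, there is a $\delta>0$ such that $q$ remains negative when the condition $\theta_0(\gamma)=0$ is relaxed to $|\theta_0(\gamma)|\le\delta|\gamma|$.
Fix a small $\ep>0$, and let $E$ be $\theta$-stable for some $\theta$ close to $\theta_\ep$.
By considering images, $\Hom(X,E)=0$ and $\Hom(E,Y)=0$ for all $X\in\X$ and $Y\in\Y$.
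Thus the dimension vector of $E$ satisfies the relaxed conditions, so $q(E)<0$ and $E$ is not exceptional.
\end{proof}

\begin{proposition}\label{four prop}
Suppose $n=4$, the new arrows are $1\to2$, $3\to4$, and $m\ge1$ arrows $2\to3$, and the arrows of $Q'$ are either
\[\textup{(I)}\quad1\to2,\ 1\to4,\ 3\to4\qquad\text{or}\qquad\textup{(II)}\quad1\to3,\ 1\to4,\ 2\to4.\]
Then $(Q,Q')$ has a gap.
\end{proposition}
\begin{proof}
The real wall of the root $(1,1,1,1)$ of $Q'$ contains every combination, with positive coefficients, of the three vectors $\e_u-\e_w$ for arrows $u\to w$ of $Q'$.
Each $\theta_\ep$ below has this form.
We name the members of $\X$ and $\Y$ by their dimension vectors.
A vector of zeros and ones denotes an indecomposable module, and the required signs for such modules are immediate.

Write $q_m$ for the Tits form.
On nonnegative vectors, it weakly decreases as $m$ increases.
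In family (I) with $m=1$ and in family (II) with $m\le3$, we have $q_m(\gamma)\ge\frac12\sum_v\gamma_v^2$ whenever $\sum_v\gamma_v=0$.
These forms are therefore convex on the simplex $\sum_v\gamma_v=1$, and it is enough to check that they are negative on the extreme rays of $\Gamma$.
In each case, $\Gamma$ is three-dimensional.
We list its extreme rays in cyclic order, so that the list can be checked by observing that consecutive rays lie on a common facet.

\fakesubsec{Family (I)}
Here $q_m=(\gamma_1-\gamma_2)^2+(\gamma_3-\gamma_4)^2-m\gamma_2\gamma_3-\gamma_1\gamma_4$.
Take $\theta_\ep=(4+\ep,-1-\ep,1,-4)$ and
\[\X=\{(1,0,0,1),(0,0,1,0)\},\qquad\Y=\{(0,1,0,0),(2,1,0,2)\}.\]
In the module $(2,1,0,2)$, the arrow $1\to4$ is an isomorphism and the two arrows $1\to2$ are independent linear forms.
A submodule $U$ has $\dim U_4\ge\dim U_1$, and $U_2\neq0$ if $U_1\neq0$, so $\theta_\ep(U)<0$ for $U\neq0$.
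The inequalities are
\[\gamma_1\le2\gamma_2,\qquad\gamma_3\le2\gamma_4,\qquad\gamma_2\le2\gamma_1,\qquad\gamma_2+2\gamma_4\le2\gamma_1+4\gamma_3,\]
independent of $m$.
The extreme rays are
\[(28,14,2,25),\quad(7,14,2,4),\quad(1,2,2,1),\quad(4,2,14,7),\]
and $q_1=-3$ on each.

\fakesubsec{Family (II)}
Here $q_m=\sum_v\gamma_v^2-\sum_{u<w}\gamma_u\gamma_w-(m-1)\gamma_2\gamma_3$.
For every $m$, we put $(1,0,1,0)$ and $(1,0,0,1)$ in $\X$ and put $(0,1,0,1)$ in $\Y$.
These give the inequalities
\begin{equation}\label{common eq}
\gamma_1\le\gamma_2+2\gamma_4,\qquad\gamma_1\le\gamma_2+\gamma_3,\qquad\gamma_4\le2\gamma_1+\gamma_3.
\end{equation}
Let $(1,1,0,2)$ denote the projective module at vertex $1$ for the full subquiver on $\{1,2,4\}$.
Its proper nonzero submodules are $(0,0,0,1)$, $(0,0,0,2)$, $(0,1,0,1)$, and $(0,1,0,2)$.
When $m=1$, define $(1,1,2,0)$ in the same way on $\{1,2,3\}$.

\smallskip\noindent\emph{The case $m\ge3$.}
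Take $\theta_\ep=(1+3\ep,1,-1-\ep,-1-2\ep)$ and also put $(1,1,0,2)$, which has $\theta_\ep=-\ep$, in $\Y$.
This adds to \eqref{common eq} the inequality $2\gamma_4\le2\gamma_1+\gamma_2+2\gamma_3$.
All four inequalities are independent of $m$.
The extreme rays are
\[(5,1,4,2),\ (5,4,1,8),\ (2,4,1,5),\ (0,2,1,1),\ (0,1,1,0),\ (1,1,2,0),\]
where $q_3$ takes the values $-11$, $-11$, $-11$, $-3$, $-1$, $-3$.

\smallskip\noindent\emph{The case $m=1$.}
Keep the data of the previous case.
Also put $(0,1,1,0)$ in $\Y$ and put $(1,1,2,0)$, which has $\theta_\ep=\ep$, in $\X$.
This adds $\gamma_3\le2\gamma_1$ and $\gamma_1\le4\gamma_4$.
The extreme rays are
\[(5,1,4,2),\ (5,4,1,8),\ (2,4,1,5),\ (1,5,2,4),\ (4,5,8,1),\ (4,2,5,1),\]
and $q_1=-3$ on each.

\smallskip\noindent\emph{The case $m=2$.}
Take $\theta_\ep=(3+2\ep,2,-3-\ep,-2-\ep)$.
This time put $(1,1,0,2)$, which has $\theta_\ep=1$, in $\X$.
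Put the preinjective Kronecker module $(0,3,2,0)$ in $\Y$.
It has $\theta_\ep=-2\ep$, and its proper submodules $U$ have $\dim U_2\le\dim U_3$.
These two modules add $\gamma_1\le3\gamma_3$ and $2\gamma_3\le5\gamma_1+\gamma_2$ to \eqref{common eq}.
The extreme rays are
\begin{gather*}
(3,2,1,5),\quad(3,4,1,7),\quad(0,5,2,2),\quad(0,4,2,1),\\
(1,9,7,0),\quad(3,3,5,0),\quad(12,2,10,5),
\end{gather*}
where $q_2$ takes the values $-4$, $-4$, $-1$, $-1$, $-11$, $-11$, $-31$.

In every case, Lemma~\ref{test lem} applies.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{gap thm}]
Suppose $(Q,Q')$ is not mild and has no gap, with $n$ as small as possible.
By Proposition~\ref{loc prop}, every localization is mild.
Deleting vertices, we see that every real Schur root of $Q'$ with $q<0$ is sincere.
Thus $Q'$ is connected, and $n\ge4$ by Proposition~\ref{three prop}.
We use Lemma~\ref{list lem} repeatedly in the following form: a mild pair with $Q'$ connected has at most one new arrow, and if it has one, then $Q'$ is Dynkin and the endpoints of the new arrow are minuscule.

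\fakesubsec{Case 1: There are at least two new arrows}
Collapsing a cover would preserve connectedness and leave at least two new arrows.
So no cover is collapsible, meaning that every cover carries a new arrow.
Call a vertex \newword{removable} if deleting it leaves $Q'$ connected.
At most one new arrow, and hence at most one cover, avoids a given removable vertex.

There are at least two removable vertices $v$ and $w$, for example two leaves of a spanning tree.
Each cover avoids $v$, avoids $w$, or equals $\{v,w\}$, so there are at most three covers.
Since the Hasse diagram is connected and $n\ge4$, we have $n=4$, and the Hasse diagram is a path with vertices $x,v,w,y$ in that order.
Two covers avoid $x$ and two avoid $y$, so $x$ and $y$ are not removable.
Hence $Q'$ is a path with ends $v$ and $w$, except that it might have multiple arrows.

Deleting $v$ or $w$ leaves a mild pair with a new arrow.
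Therefore $Q'$ has no multiple arrows, and the new arrows consist of one on $\{x,v\}$, one on $\{w,y\}$, and $m\ge1$ on $\{v,w\}$.
The arrow of $Q'$ joining $x$ and $y$ is not on a cover, so the Hasse diagram is a directed path between $x$ and $y$.
Numbering the vertices along this path, we obtain one of the pairs of Proposition~\ref{four prop}.
That proposition gives a gap, a contradiction.

\fakesubsec{Case 2: There is exactly one new arrow $\alpha:i\to j$}
There are at least three covers, so some cover $\{u,w\}$ is collapsible.
Say it carries $r$ arrows.
One of $u,w$ meets another arrow of $Q'$.
If $r\ge2$, then collapsing with multiplicity $r$ at that vertex creates a multiple arrow in $Q'_p$, so the localization is not mild.
Thus $r=1$, and the collapse contracts one edge.
If the underlying multigraph of $Q'$ had a cycle, then so would the contraction.
So $Q'$ is a tree.

Let $\pi$ be the path in this tree between $i$ and $j$.
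An edge of $Q'$ fails to be a collapsible cover only if $Q$ has another directed path from its tail to its head.
In that case, the edge and the path together form the unique cycle $\pi\cup\{\alpha\}$ of the underlying graph of $Q$.
Thus at most one edge is not collapsible, and such an edge lies on $\pi$.
Contracting any other edge must give a Dynkin tree in which $i$ and $j$ are minuscule.
Such a tree has at most three leaves, and if it has three, then $i$ and $j$ are leaves.

We claim that $Q'$ is Dynkin.
Suppose first that $Q'$ has at least four leaves.
A contraction loses at most one leaf, and when it loses one, the merged vertex is not a leaf.
So every allowed contraction leaves exactly three leaves, and the merged vertex is not among them.
If $\pi$ has two or more edges, then contracting a collapsible end edge of $\pi$ makes $i$ or $j$ a non-leaf.
If $\pi$ is one edge, then after contracting any other edge, $i$ and $j$ are adjacent and cannot both be leaves.
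Either way, we have a contradiction.

Thus if $Q'$ is not Dynkin, it has one branch vertex and three arms.
Either the arms have $2,2,2$ edges, or the longest has at least three edges and the second longest has at least two.
Any arm with at least two edges can be shortened by a collapse.
In the first case, shorten an arm containing $i$ or $j$ as a vertex other than the branch vertex.
That vertex is then not minuscule in the resulting $E_6$.
In the second case, shorten the longest arm.
The result is $E_7$, $E_8$, or not Dynkin, so it does not have two minuscule vertices.
These contradictions prove the claim.

Since the pair is not mild, the highest root of $Q'$ has $\beta_i\beta_j\ge2$.
The root $\sum_{v\in\pi}\e_v$ has $\beta_i=\beta_j=1$, and one can pass from it to the highest root through positive roots by adding one simple root at a time.
So some positive root has $\beta_i\beta_j=2$.
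The corresponding exceptional $Q'$-module $M$ has $q(M)=-1$, and hence is sincere.
Since $2<n-1$, Lemma~\ref{socle lem} gives a localization in which $M$ is an exceptional $Q'_p$-module.
That localization is not mild, and this final contradiction completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true if, in \eqref{c lin}, we use only relations with integer vectors and coefficients, or with vectors and coefficients in a subfield of $\reals$.
Indeed, the proof of Proposition~\ref{gap prop} produces an open set, so it produces integer vectors $\mathbf u,\mathbf v$ such that the formal sum $\mathbf u+\mathbf v-(\mathbf u+\mathbf v)$ is $B$-coherent but not $B'$-coherent.
\end{remark}

\section{Arbitrary quivers}\label{all sec}
We now drop the acyclicity hypothesis and prove Corollary~\ref{all cor}.
We use the fact that $\eta_k^B$ carries $B$-cones bijectively to $\mu_k(B)$-cones \cite[Proposition~5.5]{universal}.

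\begin{proposition}\label{dom nec}
If $B$ and $B'$ are skew-symmetric and $\F_B$ refines $\F_{B'}$, then $B$ dominates $B'$.
\end{proposition}
\begin{proof}
The $F$-polynomials of a skew-symmetric matrix have constant term $1$ \cite{DWZ}, so their tropicalizations vanish on the nonpositive orthant.
By Proposition~\ref{trop prop} and Lemma~\ref{V lem}\eqref{V3}, that orthant lies in a $\mu_k(B)$-cone for each $k$.

Fix $j\neq k$, and let $\mathbf u=\e_k-\sum_l[b_{kl}]_+\e_l$ and $\mathbf v=-\e_j$.
Then $\eta_k^B$ sends $\mathbf u$ and $\mathbf v$ to $-\e_k$ and $-\e_j$.
So $\mathbf u$ and $\mathbf v$ lie in a common $B$-cone, and hence in a common $B'$-cone.
The $j$-th coordinates of their images under $\eta_k^{B'}$ are $[b'_{kj}]_+-[b_{kj}]_+$ and $-1$.
These cannot have strictly opposite signs, so $[b'_{kj}]_+\le[b_{kj}]_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all cor}]
Suppose $Q$ has an oriented cycle, and choose a shortest one, say $1\to2\to\cdots\to\ell\to1$.
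It has no chords.
Let $Q'$ be obtained by deleting all arrows $\ell\to1$, and suppose $\F_B$ refines $\F_{B'}$.
Mutate both matrices at $2,\ldots,\ell-1$ in order.
At each step, the two matrices differ only in positions $(1,\ell)$ and $(\ell,1)$, so the two mutation maps coincide and refinement is preserved.
At the end, the $(1,\ell)$ entries are $b_{12}\cdots b_{\ell-1,\ell}-b_{\ell1}$ for $B$ and $b_{12}\cdots b_{\ell-1,\ell}$ for $B'$.
This contradicts Proposition~\ref{dom nec}.
So both phenomena fail for this $B'$.

Now suppose $Q$ is acyclic.
We apply Theorem~\ref{main}, and we may assume that $Q$ is connected.
If its underlying multigraph is a tree, then \eqref{c list} holds for every $Q'$.
If it has two independent cycles, then \eqref{c list} fails when $Q'$ is a spanning tree.
Suppose it has exactly one cycle, of length $\ell\ge2$.
Then \eqref{c list} holds for every $Q'$ if and only if deleting any one edge of the cycle leaves a Dynkin tree in which the ends of that edge are minuscule.
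Here we use the fact that a minuscule vertex remains minuscule in any subtree containing it.

If $\ell=2$, then the two ends are adjacent, so the condition says that the tree is a path.
This gives (c).
Suppose $\ell\ge3$ and $Q$ is not just a cycle, and let $u$ be a vertex of the cycle meeting an edge outside the cycle.
Deleting either edge of the cycle at $u$ leaves a tree in which $u$ is not a leaf, so that tree must be a path.
Hence $Q$ is the cycle with a single path of $r\ge1$ edges attached at $u$.
Deleting one of the other edges of the cycle leaves a tree whose arms have $a$, $b$, and $r$ edges, where $a+b=\ell-1$, and every choice of $1\le a\le b$ occurs.
The ends of the first two arms are both minuscule in a Dynkin tree exactly when $(a,b,r)$ is $(1,1,r)$, $(1,b,1)$, or $(2,2,1)$.
This holds for all choices of $a$ and $b$ exactly when $\ell=3$, or when $\ell\in\{4,5\}$ and $r=1$.
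\end{proof}

\end{document}
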